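\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{main}{Main Theorem}

\newcommand{\oo}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\wA}{\widehat{A}}
\newcommand{\MM}{\mathcal{M}_{\Phi}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\pp}{\mathfrak{p}}

\title{Moduli and a global Torelli theorem for surfaces with $p_g=q=2$, $K^2=6$ and Albanese map of degree $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Penegini and Polizzi constructed a generically smooth, $4$-dimensional component of the moduli space of surfaces with $p_g=q=2$ and $K^2=6$, whose members are quadruple covers of abelian surfaces. We describe this component completely, and we prove that it is rational and that the corresponding moduli stack is smooth everywhere. We then compute its period map in terms of theta constants and deduce a Torelli theorem valid for all of its members. The proofs rely on the trigonal construction and on the Schottky--Jung relations.
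\end{abstract}

\section{Introduction}

Among the minimal surfaces of general type with $p_g=q=2$ there is a $4$-dimensional family, found by Penegini and Polizzi \cite{PP14}, with $K^2=6$ and Albanese map of degree $4$. They proved that it gives a generically smooth, irreducible component $\MM$ of the moduli space of canonical models, containing the product-quotient surfaces with $K^2=6$ of \cite{Pe11}.

Alessandro and Catanese \cite{AC22} later found simple equations for these surfaces and showed that $\MM$ is a connected component. Du, Jiang and Zhang \cite[Theorem 1.2]{DJZ23} proved that it contains every minimal surface of general type with $p_g=q=2$, $K^2=6$ and Albanese map of degree $4$. The Tate and Mumford--Tate conjectures for its members are proved in \cite{CP19}.

Here we determine the local and global structure of $\MM$ and its period map. Write $\HH_2$ for the Siegel upper half-space and $\Gamma_{1,3}$ for the paramodular group of type $(1,3)$.

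\begin{main}
\begin{itemize}
\item[$\boldsymbol{(i)}$] Every canonical model $X\in\MM$ has a smooth Kuranishi space of dimension $4$, and its singular locus consists of at most two nodes. Moreover $\MM\cong\UU/\Gamma_{1,3}$, where $\UU\subset\HH_2\times\CC$ is the open set described in Proposition \ref{prop.U}.
\item[$\boldsymbol{(ii)}$] The variety $\MM$ is normal and rational.
\item[$\boldsymbol{(iii)}$] \emph{(Global Torelli.)} Let $S\in\MM$ and let $S'$ be any minimal surface of general type. Let
\[
\varphi_i\colon H^i(S',\ZZ)\longrightarrow H^i(S,\ZZ),\qquad i=1,2,
\]
be isomorphisms of Hodge structures compatible with the cup products $\bigwedge^2H^1\to H^2$, the intersection forms and the canonical classes. Then there is a unique isomorphism $S\to S'$ inducing $\varphi_1$.
\item[$\boldsymbol{(iv)}$] The period map of $H^2$ has injective differential at every $S\in\MM$ with $K_S$ ample. A very general $S\in\MM$ is determined, within $\MM$, by the Hodge structure $H^2(S,\ZZ)$ with its intersection form and canonical class.
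\end{itemize}
\end{main}

Part $(i)$ also corrects \cite{PP14}, where a $3$-dimensional locus of surfaces with $h^1(T_S)=8$ is claimed; see Remark \ref{rem.correction}.

The idea behind $(ii)$--$(iv)$ is the following. The cubic resolvent of the Albanese map of a general $S\in\MM$ is the theta divisor of a curve of genus $3$ which is a triple cover of an elliptic curve. The surface $S$ is recovered from it by Recillas' trigonal construction \cite{Re74}, which was extended to higher dimension by Casnati \cite{Cas98}. Consequently, the part of $H^2(S)$ that does not come from the Albanese surface $A$ is governed by a Prym surface $P$. The gluing of the two parts inside $H^2(S,\ZZ)$ provides $P$ with a level $(2,4)$ structure, hence with a point of $\PP^3$. When $A$ is fixed and $S$ varies, this point moves linearly along a line (Proposition \ref{prop.line}).

Section \ref{sec.prel} contains background material. In Section \ref{sec.constr} we describe all members of $\MM$ and their resolvents. Parts $(i)$ and $(ii)$ are proved in Section \ref{sec.moduli}, and parts $(iii)$ and $(iv)$ in Section \ref{sec.period}. Section \ref{sec.open} lists two questions that we leave open.

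\bigskip
\noindent\textbf{Notation and conventions.} The ground field is $\CC$. We denote by $S$ a minimal surface, by $X$ its canonical model and by $\alpha$ the Albanese map of either; $S\in\MM$ means $X\in\MM$. A \emph{node} of a surface is an $A_1$-singularity. For a lattice $\Lambda$, we write $\Lambda^\vee$ for its dual and $\Lambda(n)$ for the same group with the form multiplied by $n$. The standard basis of $\CC^g$ is $e_1,\dots,e_g$.

\section{Preliminaries}\label{sec.prel}

\subsection{The Hesse pencil}

For the following facts see \cite{AD09}. Set
\[
F_\mu=y_1^3+y_2^3+y_3^3+3\mu\, y_1y_2y_3,\qquad q_i=\tfrac13\,\partial F_\mu/\partial y_i=y_i^2+\mu\, y_jy_k,
\]
where $\{i,j,k\}=\{1,2,3\}$. If $\mu^3=-1$ or $\mu=\infty$, the conics $q_i$ have three common zeros. Otherwise they define a finite map $q\colon\PP^2\to(\PP^2)^\vee$ of degree $4$. The conic $\sum w_iq_i$ is singular if and only if $w$ lies on the Hessian
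\[
H_\mu\colon\quad \mu^2(w_1^3+w_2^3+w_3^3)-(\mu^3+4)\,w_1w_2w_3=0 .
\]
For $\mu\in\CC$ with $\mu^3\neq-1$, this curve is smooth unless $\mu(\mu^3-8)=0$. These four exceptional values are permuted transitively by the normalizer of the Heisenberg group. The $j$-invariant has degree $12$ on the Hesse pencil, so $j(H_\mu)$ has degree $36$ in $\mu$.

\subsection{Quadruple covers and Fourier--Mukai transforms}\label{sub.covers}

Let $\alpha\colon X\to A$ be a finite, flat, Gorenstein cover of degree $4$, with $\alpha_*\oo_X=\oo_A\oplus\EE$. By \cite{CE96}, $X$ embeds canonically in the bundle $\PP(\EE)$ of lines in $\EE$, and $\oo(1)|_X=\omega_{X/A}$. It is the base scheme of a family of pencils of conics $\FF\subset S^2\EE^\vee$ with $\det\FF\cong\det\EE^\vee$. Conversely, such a family with finite base schemes defines a cover with Tschirnhausen bundle $\EE^\vee$. Hence $X$ is determined by $\EE$ and by the \emph{Pl\"ucker section} of $\FF$,
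\[
\xi\in H^0\big(A,\textstyle\bigwedge^2S^2\EE^\vee\otimes\det\EE\big).
\]
This section is defined up to a scalar, vanishes nowhere and satisfies $\xi\wedge\xi=0$.

Now let $L$ be an ample line bundle of type $(1,3)$ on an abelian surface $\wA$. Put $G=K(L)\cong(\ZZ/3)^2$ and $A=\wA/G$, which is the dual of $\wA$. The system $|L|$ is base-point free unless $(\wA,L)$ is a polarized product \cite[\S10.1]{BL04}. Let $x_1,x_2,x_3$ be a Schr\"odinger basis of $H^0(L)$ and let $y_1,y_2,y_3$ be the dual coordinates on $|L|=\PP^2$.

The Fourier--Mukai transform $\EE_L^\vee$ of $L^{-1}$ is the descent to $A$ of $H^0(L)^\vee\otimes L$, so that $\PP(\EE_L)=(\PP^2\times\wA)/G$. Its first Chern class $\ell$ is the dual polarization, whose pull-back to $\wA$ is $3L$. By \cite{Mu81} the bundle $\EE_L$ is simple, and translating it corresponds to twisting $L$ by $\mathrm{Pic}^0(\wA)=A$. In particular, all its first-order deformations are infinitesimal translations.

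It is shown in \cite{PP14} that the sections of $\bigwedge^2S^2\EE_L^\vee\otimes\det\EE_L$ are
\begin{equation}\label{eq.xi}
\xi=\sum_{\rm cyclic}x_1\big(-a\,y_1y_3\wedge y_3^2-b\,y_1y_2\wedge y_2^2+c\,y_2^2\wedge y_3^2+d\,y_1^2\wedge y_2y_3+e\,y_1y_2\wedge y_1y_3\big),
\end{equation}
with $a,\dots,e\in\CC$. The set of decomposable sections is also found there. We need its scheme structure.

\begin{lemma}\label{lem.conic}
Assume that $|L|$ is base-point free. Then the subscheme $\{\xi\wedge\xi=0\}\subset\PP^4$ is a smooth conic, parametrized by
\[
\xi_\mu=x_1\,q_2\wedge q_3+x_2\,q_3\wedge q_1+x_3\,q_1\wedge q_2,\qquad\mu\in\PP^1 .
\]
\end{lemma}

\begin{proof}
Number the monomials $y_1^2,\,y_1y_2,\,y_1y_3,\,y_2^2,\,y_2y_3,\,y_3^2$ from $1$ to $6$. The Pl\"ucker relations with indices $1234$, $1235$, $1236$, $1246$, $1256$ are
\begin{gather*}
(b^2+ce)x_1x_3-ad\,x_2^2,\qquad (a+b)e\,x_2x_3+de\,x_1^2,\qquad bd\,x_3^2-(a^2+ce)x_1x_2,\\
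(a+b)c\,x_1x_2+cd\,x_3^2,\qquad (ce-ab)x_2^2+d^2x_1x_3 .
\end{gather*}
The products $x_ix_j$ are linearly independent, because $|L|$ maps $\wA$ onto a plane. So the ideal of our scheme contains all ten coefficients above. It therefore contains the products of $d$ and of $a+b$ with each of the five variables. Thus the scheme is contained in the smooth conic $d=a+b=a^2+ce=0$. The points $(-\mu:\mu:1:0:-\mu^2)$ of this conic are the $\xi_\mu$, which are decomposable.
\end{proof}

\subsection{Theta constants and Prym varieties}\label{sub.theta}

For $\tau\in\HH_2$ and $z\in\CC^2$, let $\Theta(\tau,z)\in\CC^4$ be the vector with entries
\[
\Theta_\sigma(\tau,z)=\sum_{m\in\ZZ^2+\sigma/2}\exp 2\pi i\,({}^tm\tau m+2\,{}^tmz),\qquad\sigma\in\{0,1\}^2 .
\]
These functions are even and $\ZZ^2$-periodic in $z$. They define the map $B_\tau=\CC^2/(\ZZ^2+\tau\ZZ^2)\to\PP^3$ given by twice the principal polarization. Under this map no other point has the same image as the origin \cite[\S4.8]{BL04}. Hence, for every $\tau$, the vectors $\Theta(\tau,0)$ and $\Theta(\tau,e_2/3)$ span a line
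\[
\mathfrak l_\tau\subset\PP^3 .
\]
Lines in $\PP^3$ attached to $(1,3)$-polarized surfaces also occur in \cite{BN94}; we shall not need that work.

The map $\tau\mapsto[\Theta(\tau,0)]$ has Zariski dense image and is equivariant for a projective action of $\mathrm{Sp}_4(\ZZ)$ on $\PP^3$, see \cite{Ig72}. The subgroup $\Gamma(2)$ acts through the Heisenberg group of level $2$. The subgroup $\Gamma(2,4)$ acts trivially; it consists of the matrices in $\Gamma(2)$ whose two off-diagonal blocks have diagonal entries divisible by $4$.

We use the \emph{Schottky--Jung relations} \cite{FR70,Mum74} in their linear form. Let $C$ be a curve of genus $3$, write $JC=\CC^3/(\ZZ^3+\Omega\ZZ^3)$ by means of a symplectic basis of $H_1(C,\ZZ)$, and let $\eta=e_3/2$. The basis determines a symplectic basis for the Prym variety of $(C,\eta)$, whose period matrix $\pi$ satisfies
\begin{equation}\label{eq.SJ}
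[\Theta_\sigma(\pi,0)]_\sigma=\Big[\sum_{m\in(\ZZ^2+\sigma/2)\times\ZZ}(-1)^{m_3}\exp(2\pi i\,{}^tm\Omega m)\Big]_\sigma\quad\text{in }\PP^3 .
\end{equation}
The usual quadratic relations are the image of \eqref{eq.SJ} under the Veronese embedding.

Finally, let $V=\ZZ^4$ have the symplectic basis $a_1,b_1,a_2,b_2$. Endow $\bigwedge^2V$ with the odd unimodular form
\begin{equation}\label{eq.form}
\langle v\wedge w,\,v'\wedge w'\rangle=(v\cdot w')(w\cdot v')-(v\cdot v')(w\cdot w').
\end{equation}
The class $\theta=a_1\wedge b_1+a_2\wedge b_2$ has square $-2$. Its orthogonal complement is
\[
\Lambda=\big(\langle a_1,b_1\rangle\otimes\langle a_2,b_2\rangle\big)\oplus\ZZ\,(a_1\wedge b_1-a_2\wedge b_2)\cong U^{\oplus2}\oplus\langle-2\rangle ,
\]
where $U$ is the hyperbolic plane. The sublattice of vectors of even square is $\ZZ\theta\oplus\Lambda$. Taking $\bigwedge^2$ of a weight one Hodge structure identifies $\HH_2$ with one of the two components of the period domain of $\Lambda$. The isometries of $\Lambda$ preserving this component are the $\pm\bigwedge^2g$ with $g\in\mathrm{Sp}_4(\ZZ)$, see \cite[\S1]{GN97}.

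\begin{lemma}\label{lem.level}
If $\pm\bigwedge^2g$ acts trivially on $\Lambda/4\Lambda^\vee$, then $g\in\Gamma(2,4)$.
\end{lemma}

\begin{proof}
Since $4\Lambda^\vee\subset2\Lambda$, the reduction of $g$ modulo $2$ preserves every Lagrangian plane of $V/2V$. Every line is an intersection of two such planes, so $g\in\Gamma(2)$.

Let $k$ be the coefficient of $b_1$ in $ga_1$. The coefficient of $b_1\wedge a_2$ in $ga_1\wedge ga_2$ is congruent to $k$ modulo $4$, and by hypothesis it is divisible by $4$. So $4\mid k$. The same argument applies to $gb_1$, $ga_2$ and $gb_2$.
\end{proof}

\section{The construction}\label{sec.constr}

For $\tau\in\HH_2$ let $\wA_\tau=\CC^2/(\ZZ^2+\ZZ\tau e_1+3\ZZ\tau e_2)$, and let $L_\tau$ be the pull-back of the standard theta bundle of $B_\tau$. It has type $(1,3)$, and we choose a Schr\"odinger basis depending holomorphically on $\tau$. Put $A_\tau=\wA_\tau/G$.

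Assume that $|L_\tau|$ is base-point free, so that it defines a map $x\colon\wA_\tau\to(\PP^2)^\vee$, and that $\mu^3\ne-1$. Following \cite{AC22}, set
\[
\widetilde X(\tau,\mu)=\{(y,z)\in\PP^2\times\wA_\tau\mid q(y)=x(z)\},\qquad X(\tau,\mu)=\widetilde X(\tau,\mu)/G .
\]
Then $X(\tau,\mu)\to A_\tau$ is the quadruple cover with Pl\"ucker section $\xi_\mu$. For general $(\tau,\mu)$ it is the smooth surface of \cite{PP14}. On $\widetilde X$ we have $L=\oo_{\PP^2}(2)$ and $\omega_{\widetilde X}=\oo_{\PP^2}(3)$, hence
\begin{equation}\label{eq.2K}
2K_{\widetilde X}=3L\qquad\text{and}\qquad 2K_X\equiv\alpha^*\ell .
\end{equation}

A \emph{marking} of $X\in\MM$ consists of a point $\tau$ and an isomorphism of abelian varieties $\mathrm{Alb}(X)\cong A_\tau$ such that $\alpha^*\ell\equiv2K_X$.

\begin{proposition}\label{prop.all}
Every $X\in\MM$ admits a marking. For each marking there are a unique $\mu$ and a unique isomorphism of marked surfaces $X\cong X(\tau,\mu)$. In particular $|L_\tau|$ is base-point free and $\mu^3\neq-1$.
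\end{proposition}

\begin{proof}
The existence statement is essentially contained in \cite{AC22}; we give a short argument. By \eqref{eq.2K} and deformation invariance, the ample class $K_X$ is rationally a pull-back from $A=\mathrm{Alb}(X)$. So $\alpha\colon X\to A$ is finite, and hence is a flat Gorenstein cover of degree $4$.

The general member of $\MM$ satisfies $H^1(S,\CC_\chi)=0$ for every non-trivial unitary character $\chi$ of $\pi_1(A)$. This property is topological, so it holds for all members. By Hodge theory and $p_g=q=2$, for every $Q\in\mathrm{Pic}^0(A)$ the cohomology of $\EE^\vee\otimes Q$ is one-dimensional and lies in degree $0$. The Fourier--Mukai transform of $\EE^\vee$ is therefore a line bundle. Since $\EE$ has rank $3$, inversion gives $\EE\cong\EE_L$ with $L$ ample of type $(1,3)$.

The Pl\"ucker section \eqref{eq.xi} vanishes nowhere, so $|L|$ is base-point free, and $\xi=\xi_\mu$ by Lemma \ref{lem.conic}. If $\mu^3=-1$ or $\mu=\infty$, a common zero of the $q_i$ gives a section of $X\times_A\wA\to\wA$. This is impossible, because $X\times_A\wA$ is normal and connected. Thus $X$ has the required form, and by \eqref{eq.2K} its markings are the polarized isomorphisms $(A,\ell)\cong(A_\tau,\ell)$.

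Given a marking, exactly one translate of $\alpha$ satisfies $\EE\cong\EE_{L_\tau}$, and this isomorphism is unique up to a scalar. So the embedding $X\subset\PP(\EE_{L_\tau})$ is uniquely determined, and so is $\mu$.
\end{proof}

Suppose now that $H=H_\mu$ is smooth. The group $G$ acts on $H$ by the translations of order dividing $3$. Set
\[
J=(H\times\wA)/G,\qquad T=\Big\{(w,z)\in H\times\wA\ \Big|\ \sum w_ix_i(z)=0\Big\}\Big/G\ \subset J .
\]
The surfaces $T$ appear in \cite{AC22} as examples with $p_g=q=3$. The conics containing the fibre of $\widetilde X$ over $z$ are the $\sum w_iq_i$ with $\sum w_ix_i(z)=0$. So the triple cover $f\colon T\to A=J/H$ parametrizes the singular conics containing the fibres of $\alpha$.

\begin{proposition}\label{prop.resolvent}
Assume that $H$ is smooth.
\begin{itemize}
\item[$\boldsymbol{(i)}$] The divisor $T$ is a principal polarization on $J$. The abelian subvarieties $H$ and $\wA$ are complementary, $T\cdot H=3$ and $T|_{\wA}\equiv L$.
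\item[$\boldsymbol{(ii)}$] Locally over $A$, the surface $X$ is isomorphic to the disjoint union of $A$ and $T$.
\item[$\boldsymbol{(iii)}$] The components of the singular conics form an \'etale double cover of $T$. It is defined by a $2$-torsion point $\eta\in H\subset J=\mathrm{Pic}^0(J)$. If $X$ is normal, then $\eta\neq0$ and $(J,T,H,\eta)$ determines $X$.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ The group $G$ acts freely on both factors, so both embed in $J$. The pull-back of $T$ to $H\times\wA$ has class $\oo_H(1)\boxtimes L$, whose cube is $54$. Hence $T^3=6$, and the other claims follow.

$(ii)$ A double line in the net of conics would be a singular point of $H$, so there is none. A finite intersection of two conics with no reduced point lies on a double line. Therefore every fibre of $\alpha$ has a reduced point, which locally extends to a section. Placing this section at $(0:0:1)$, we can write the pencil as
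\[
Q_1=y_1y_3+g_1(y_1,y_2),\qquad Q_2=y_2y_3+g_2(y_1,y_2).
\]
Projection from the section identifies the rest of $X$ with the zero scheme of the binary cubic $y_2g_1-y_1g_2$. Up to a constant, the discriminant of $\lambda_1Q_1+\lambda_2Q_2$ is this same cubic evaluated at $(\lambda_2,-\lambda_1)$, and its zero scheme is $T$.

$(iii)$ All singular conics have rank $2$, so their components form an \'etale double cover of $H$. Since $|G|$ is odd, the induced cover of $T$ comes from $H/G=J/\wA$. The principal polarization identifies $\mathrm{Pic}^0(J/\wA)$ with $H$.

Over a general point of $A$ there are eight ways of choosing one line from each of the three singular conics. They form four complementary pairs. Each pair consists of the three lines through one point of the fibre of $\alpha$ and the three lines missing it. Hence $f$ and $\eta$ determine $\alpha$ generically, and so they determine $X$ if it is normal. If $\eta=0$, one of the four pairs is invariant under monodromy, and the connected surface $X$ is reducible.
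\end{proof}

\begin{proposition}\label{prop.U}
The set $\UU$ of pairs $(\tau,\mu)$ for which $X(\tau,\mu)$ is defined and lies in $\MM$ is given by the following conditions:
\begin{itemize}
\item[$\boldsymbol{(1)}$] $(\wA_\tau,L_\tau)$ is not a polarized product, and $\mu^3\neq-1$;
\item[$\boldsymbol{(2)}$] either $\mu(\mu^3-8)=0$, or $(J,T)$ is the Jacobian of a smooth curve $C$ of genus $3$.
\end{itemize}
For $(\tau,\mu)\in\UU$, the singular locus of $X(\tau,\mu)$ consists of at most two nodes.
\end{proposition}

\begin{proof}
Condition $(1)$ says that $X=X(\tau,\mu)$ is defined. These surfaces form a flat family over a connected manifold, and $K_X$ is ample. So $X\in\MM$ if and only if $X$ has at most rational double points, which is an open condition.

If $H$ is smooth, then $X$ has the same singularities as $T$. When $(J,T)$ is decomposable, $T$ is singular along a curve. Otherwise $(J,T)$ is the Jacobian of a curve $C$. Then $T\cong\mathrm{Sym}^2C$ if $C$ is not hyperelliptic, and $T$ has exactly one node if $C$ is hyperelliptic.

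If $H$ is singular, we may change the Schr\"odinger basis and assume $\mu=0$. Over $\{x_3\ne0\}$ the surface $\widetilde X$ is given by $u^2=x_1/x_3$, $v^2=x_2/x_3$, and similarly elsewhere. The curves $D_i=\{x_i=0\}$ have no common point. They are the pull-backs of three theta divisors $M$, $M+b$, $M+2b$ under an isogeny $\wA\to B$ of degree $3$, where $b$ has order $3$; see \cite[Appendix 1]{PP14}.

Suppose that $M$ is smooth. As $M^2=2$, either the three translates meet transversally, or each pair is simply tangent at one point. Accordingly $\widetilde X$ is smooth or has nine nodes.

Suppose that $M$ is the union of two elliptic curves. Then $b$ lies on neither factor of $B$, because $|L|$ has no fixed part. The translates therefore meet transversally at smooth points. The singularities of $\widetilde X$ are two nodes over each of the nine nodes of the curves $D_i$.

Dividing by $G$, we obtain zero, one or two nodes.
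\end{proof}

We shall also use the following version of the classical normal form of Weierstrass and Poincar\'e.

\begin{lemma}\label{lem.normal}
Let $J$ be a principally polarized abelian threefold, $H\subset J$ an elliptic curve of degree $3$ and $\eta\in H$ a point of order $2$. Then $J=\CC^3/(\ZZ^3+\Omega\ZZ^3)$ with
\begin{equation}\label{eq.Omega}
\Omega=\begin{pmatrix}\tau&e_2/3\\ {}^te_2/3&t\end{pmatrix},\qquad\tau\in\HH_2,\quad \mathrm{Im}\,t>0,
\end{equation}
in such a way that $H$ is the image of $\CC e_3$ and $\eta=e_3/2$. Moreover $H\cong\CC/(\ZZ+3t\ZZ)$, and its complement is $\wA_\tau$ with the polarization $L_\tau$.
\end{lemma}

\begin{proof}
Choose a basis $a_3,b$ of $H_1(H,\ZZ)$ with $\eta=a_3/2$ and $a_3\cdot b=3$. Extend $a_3$ to a symplectic basis $\{a_i,b_i\}$ of $H_1(J,\ZZ)$. Then $b\equiv3b_3+v$ modulo $a_3$, with $v\in\langle a_1,b_1,a_2,b_2\rangle$. Since $H_1(H,\ZZ)$ is primitive, $v$ is not divisible by $3$.

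Changing $b_3$, we can move $v$ freely in its class modulo $3$. So we may assume that $v$ is primitive, and then that $v=-a_2$. This means that $3\Omega e_3-e_2\in\CC e_3$, which is \eqref{eq.Omega}. The complement of $H$ is the image of $\{z_3=0\}$, and the last claims follow by intersecting the lattice with the two subspaces.
\end{proof}

\section{The moduli space}\label{sec.moduli}

\begin{proposition}\label{prop.smooth}
At every point of $\UU$, the family $X(\tau,\mu)$ is the Kuranishi family of its fibre. Consequently $\MM\cong\UU/\Gamma_{1,3}$, and $\MM$ is normal.
\end{proposition}

\begin{proof}
Let $X=X(\tau,\mu)$. We first show that the Kodaira--Spencer map $\CC^4\to\mathrm{Ext}^1(\Omega^1_X,\oo_X)$ is surjective.

Let $X_\epsilon$ be a first-order deformation of $X$. Since $H^1(A,T_A)\to H^1(X,\alpha^*T_A)$ is bijective, there is a unique first-order deformation $A_\epsilon$ of $A$ such that $\alpha$ extends to $\alpha_\epsilon\colon X_\epsilon\to A_\epsilon$. Its class depends linearly on that of $X_\epsilon$. The map $\alpha_\epsilon$ is finite and flat, so $\EE$ extends to $A_\epsilon$, and hence so does $\ell$. Subtracting a deformation in the $\tau$-directions, we may thus assume that $A_\epsilon$ is trivial. Composing $\alpha_\epsilon$ with an infinitesimal translation, we may also assume that the deformation of $\EE$ is trivial.

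Now the relative dualizing sheaf embeds $X_\epsilon$ in $\PP(\EE)\times\mathrm{Spec}\,\CC[\epsilon]$. By flatness and Nakayama's lemma, $X_\epsilon$ is cut out by a rank $2$ subbundle $\FF_\epsilon$ of $S^2\EE^\vee[\epsilon]$ extending $\FF$. By adjunction, $\det\FF_\epsilon\otimes\det\EE$ becomes trivial on $X_\epsilon$. It is therefore trivial, because $H^1(\oo_A)\to H^1(\oo_X)$ is injective. So $\FF_\epsilon$ is given by a $\CC[\epsilon]$-point of the scheme of Lemma \ref{lem.conic}. In other words, $X_\epsilon$ is obtained by varying $\mu$. This proves surjectivity.

By Proposition \ref{prop.all} the map $\UU\to\MM$ has countable fibres, so the Kuranishi space has dimension at least $4$. It is thus smooth of dimension $4$, and the Kodaira--Spencer map is bijective.

Finally, $\UU$ parametrizes marked surfaces, and $\Gamma_{1,3}$ acts simply transitively on the markings of each surface. Hence $\MM\cong\UU/\Gamma_{1,3}$.
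\end{proof}

\begin{remark}\label{rem.correction}
\rm In \cite{PP14} (we refer to the arXiv version) it is stated that $h^1(T_S)=8$ when $\mu=0$. The computation assigns dimension $7$ to the $G$-invariant part of $\bigoplus_{i=1}^3H^0(\oo_{D_i}(D_i)\oplus\oo_{D_i})$. However, $G$ permutes the three summands transitively. The invariants are therefore those of the stabilizer of $D_1$ in $H^0(\omega_{D_1})\oplus\CC$, and they have dimension $2+1=3$. With this value the same computation gives $h^1(T_S)=4$.
\end{remark}

\begin{proposition}\label{prop.rational}
Let $\mathcal H$ be the moduli space of pairs $(C\to E,\eta)$, where $C\to E$ is a triple cover of a curve of genus $1$ by a curve of genus $3$, and $\eta\in\mathrm{Pic}^0(E)$ has order $2$. Then $\MM$ is birational to $\mathcal H$, and $\mathcal H$ is rational.
\end{proposition}

\begin{proof}
Giving the cover $C\to E$ is the same as giving the elliptic curve $\mathrm{Pic}^0(E)\subset JC$ of degree $3$. By Lemma \ref{lem.normal}, $\mathcal H$ is irreducible of dimension $4$. Proposition \ref{prop.resolvent} gives a generically injective rational map $\MM\dashrightarrow\mathcal H$, which is thus birational.

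We parametrize the covers by Miranda's theorem \cite{Mi85}, as is done in \cite{Ka04} to prove unirationality results. A cover corresponds to a bundle $\mathscr N$ of rank $2$ and degree $2$ on $E$, together with a section of $S^3\mathscr N\otimes\det\mathscr N^\vee$ modulo $\mathrm{Aut}(\mathscr N)$. Consider the open subset where $\mathscr N=\oo(p)\oplus\oo(p')$ with $p\ne p'$. Then
\[
S^3\mathscr N\otimes\det\mathscr N^\vee=\oo(2p-p')\oplus\oo(p)\oplus\oo(p')\oplus\oo(2p'-p).
\]
For general $p,p'$ the corresponding linear system on the ruled surface has only two base points, both simple. So this open subset is non-empty by Bertini's theorem.

The group $\mathrm{Aut}(\mathscr N)=(\CC^*)^2$ normalizes the two middle components of a general section to $1$ in exactly one way. There remain two rational functions $u\in H^0(\oo(2p-p'))$ and $u'\in H^0(\oo(2p'-p))$. Thus $\mathcal H$ is birational to the moduli space of the data $(E,\eta,p,p',u,u')$, modulo the exchange of $(p,u)$ with $(p',u')$.

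Let $\mathcal B$ be the moduli space of the data $(E,\eta,p,p')$; a general such datum has no automorphisms. Take $p$ as the origin and write $E$ as $v^2=s^3+k_1s^2+k_2s$, with $\eta=(0,0)$ and $p'=(s_0,v_0)$. Eliminating $k_2$ shows that $\mathcal B$ is birational to $\PP(2,2,3)$, so it is rational.

Let $\iota$ be the involution of $E$ defined by $|p+p'|$. It fixes $\eta$ and exchanges $p$ and $p'$. The exchange above therefore acts trivially on $\mathcal B$, and it swaps the two elements $u$ and $\iota^*u'$ of the line $H^0(\oo(2p-p'))$. Hence $\mathcal H$ is birational to $\mathcal B\times\mathrm{Sym}^2\CC$.
\end{proof}

Propositions \ref{prop.U}, \ref{prop.smooth} and \ref{prop.rational} prove parts $(i)$ and $(ii)$ of the Main Theorem.

\section{The period map}\label{sec.period}

\subsection{The cohomology lattice}

\begin{lemma}\label{lem.N}
Let $S\in\MM$. Then $H^2(S,\ZZ)$ is torsion-free, and $N=\alpha^*H^2(A,\ZZ)+\ZZ K_S$ is a primitive sublattice with $|N^\vee/N|=2^{10}$.
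\end{lemma}

\begin{proof}
The statement is invariant under deformation. So we may take $\mu=0$, with the curves $D_i$ smooth and transversal \cite[Appendix 1]{PP14}.

Let $A'\to\wA$ be an isogeny such that the pull-back of $L$ is a square, and let $Z\to A'$ be the cover given by $u_i^2=x_i$, $i=1,2,3$. It is a tower of three double covers, each branched along a smooth ample curve. Such covers induce isomorphisms of fundamental groups \cite{Co81}, so $\pi_1(Z)\cong\pi_1(A')$. On the other hand, setting $y=[u_1:u_2:u_3]$ makes $Z$ an \'etale double cover of $S\times_AA'$. Hence the surjection $\pi_1(S)\to\pi_1(A)$ has kernel of order at most $2$.

It follows that the kernel of $H^2(A,\mathbb F_2)\to H^2(S,\mathbb F_2)$ is generated by the class of this extension. By \eqref{eq.2K}, and since $\widetilde X\to X$ has odd degree, this kernel contains the non-zero class $\ell$. So $\pi_1(S)$ is a non-split, hence non-abelian, extension of $\ZZ^4$ by $\ZZ/2$. Therefore $H_1(S,\ZZ)=\ZZ^4$, and $H^2(S,\ZZ)$ is torsion-free.

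The torsion subgroup of $H^2(S,\ZZ)/\alpha^*H^2(A,\ZZ)$ is killed by $\deg\alpha=4$. We have just seen that $K_S$ is its only element of order $2$, so it is cyclic. It has no element of order $4$, because for all $y\in H^2(A,\ZZ)$
\begin{equation}\label{eq.mod4}
(K_S+\alpha^*y)^2=6+4\,\ell\cdot y+4y^2\equiv2\pmod4 .
\end{equation}
So $N$ is primitive. It contains $H^2(A,\ZZ)(4)$ with index $2$, whence $|N^\vee/N|=4^6/4$.
\end{proof}

Put $W=N^\perp$; it has rank $6$, since $b_2(S)=12$. Unimodularity of $H^2(S,\ZZ)$ gives a canonical isomorphism
\begin{equation}\label{eq.glue}
W^\vee/W\cong N^\vee/N,
\end{equation}
which changes the sign of the $\mathbb Q/\ZZ$-valued bilinear forms. As $N^\vee\subset\frac14\alpha^*H^2(A,\ZZ)$ and $H^2(A,\ZZ)$ is even, all squares in $N^\vee$ lie in $\frac12\ZZ$. The same then holds in $W^\vee$. Thus all squares in $W^\vee(4)$ are even integers.

\begin{proposition}\label{prop.W}
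Assume that $H$ and $X$ are smooth, and let $P$ be the Prym variety of $(C,\eta)$. Then there is a Hodge isometry
\[
W\cong\ZZ r\oplus\Lambda^\vee(4),
\]
where $r$ is a $(1,1)$-class with $r^2=-2$ and $\Lambda$ is the primitive part of $H^2(P,\ZZ)$. This isometry is locally constant in families.
\end{proposition}

\begin{proof}
Here $S=X$ and $T=\mathrm{Sym}^2C$. Write $\ZZ_\eta$ for the rank one local systems defined by $\eta$ on $C$ and on $T$. The lattice $V=H^1(C,\ZZ_\eta)/\text{torsion}$, with its unimodular intersection form, is the polarized Hodge structure $H^1(P,\ZZ)$.

Let $\nu\colon C\times C\to T$ be the quotient map. Then $\nu^*\ZZ_\eta=\ZZ_\eta\boxtimes\ZZ_\eta$ and $\nu^*\nu_*(v\boxtimes w)=v\boxtimes w-w\boxtimes v$. So $\nu_*$ embeds $\bigwedge^2V$, with the form \eqref{eq.form}, isometrically in $H^2(T,\ZZ_\eta)/\text{torsion}$.

To a line through two of the four points of a general fibre of $\alpha$, attach the function equal to $1$ at these two points and to $-1$ at the other two. The complementary line gives the opposite function. We obtain a map $f_*\ZZ_\eta\to\alpha_*\ZZ$ outside the branch locus. It extends to $A$, since both sheaves are the direct images of their restrictions. Its image has trace zero, and it multiplies the trace pairing by $4$. Taking cohomology, we get an isometric embedding
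\[
\textstyle(\bigwedge^2V)(4)\subset W .
\]
It respects the Hodge structures, being induced by algebraic correspondences.

The two lattices have discriminants $4^6$ and $2^{10}$, so the index is $2$. Dually, $W^\vee(4)$ has index $2$ in $\bigwedge^2V$. All its squares are even, so $W^\vee(4)=\ZZ\theta\oplus\Lambda$. Dualizing again gives the claim, with $r=\theta/2$.
\end{proof}

\subsection{Computation of the periods}

Let $\UU^\circ\subset\UU$ be the connected open set where $X(\tau,\mu)$ is smooth. Take a surface as in Proposition \ref{prop.W} and put $(J,H,\eta)$ in the normal form \eqref{eq.Omega}. This gives a marking, hence a base point $o\in\UU^\circ$. It also gives a symplectic basis for $P$ as in \eqref{eq.SJ}. So at $o$ the lattice $W$ is identified with the fixed lattice $\ZZ r\oplus\Lambda^\vee(4)$.

We carry this identification to all points of $\UU^\circ$ by parallel transport, and to the minimal resolutions of the nodal surfaces by simultaneous resolution. The identifications so obtained will be called \emph{admissible}. By analytic continuation, $r$ is of type $(1,1)$ in each of them. Each of them therefore gives a period point $\pi\in\HH_2$ for $\Lambda$.

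The lattice $N$ is constant on $\UU$. So, by \eqref{eq.glue}, the groups $W^\vee/W$ at all points of $\UU$ are canonically identified, compatibly with parallel transport.

\begin{lemma}\label{lem.invariance}
Let $S$, $S'$ correspond to two points of $\UU$, with admissible identifications and period points $\pi,\pi'$. Let $\varphi\colon W'\to W$ be a Hodge isometry inducing the identity on $W^\vee/W$. Then $[\Theta(\pi,0)]=[\Theta(\pi',0)]$.
\end{lemma}

\begin{proof}
Since $\varphi$ fixes the class of $r/2$, we have $\varphi(r)=r+2w$ with $w\in W$. As $r\cdot w$ is even, $r\cdot\varphi(r)\equiv2\pmod4$. But $r$ and $\varphi(r)$ have square $-2$ and lie in the $(1,1)$-part of $W$, which is negative definite. Hence $\varphi(r)=\pm r$.

Thus $\varphi$ restricts to an isometry of $\Lambda^\vee(4)$ which sends $\pi'$ to $\pi$ and acts trivially on the discriminant group $\Lambda/4\Lambda^\vee$. Now apply Lemma \ref{lem.level}.
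\end{proof}

Taking $S=S'$ and $\varphi=\mathrm{id}$, we see that
\[
\pp\colon\UU\longrightarrow\PP^3,\qquad\pp(\tau,\mu)=[\Theta(\pi,0)],
\]
is well defined. It is holomorphic on $\UU^\circ$ and continuous on $\UU$.

\begin{proposition}\label{prop.line}
There is a M\"obius transformation $u$ of $\PP^1$ such that, for all $(\tau,\mu)\in\UU$,
\[
\pp(\tau,\mu)=\big[\Theta(\tau,0)+u(\mu)\,\Theta(\tau,e_2/3)\big].
\]
In particular, for fixed $\tau$ the map $\pp$ extends to an isomorphism $\PP^1\to\mathfrak l_\tau$.
\end{proposition}

\begin{proof}
Near $o$ the period matrix of $J$ is \eqref{eq.Omega}. Here $t$ depends only on $\mu$, because $j(3t)=j(H_\mu)$. Substituting \eqref{eq.Omega} in \eqref{eq.SJ} and summing first over $(m_1,m_2)$, we get
\[
\pp(\tau,\mu)=\Big[\sum_{n\in\ZZ}(-1)^n\exp(2\pi i\,tn^2)\,\Theta(\tau,ne_2/3)\Big]=\big[u_0\,\Theta(\tau,0)+2u_1\,\Theta(\tau,e_2/3)\big],
\]
where
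\[
u_k=\sum_{n\equiv k\ (\mathrm{mod}\ 3)}(-1)^n\exp(2\pi i\,tn^2).
\]
By the identity theorem, $\pp(\tau,\mu)\in\mathfrak l_\tau$ on all of $\UU^\circ$, and its coordinate $u$ on this line does not depend on $\tau$. So $u$ is a single-valued meromorphic function of $\mu$, defined outside a finite set. Near $o$ it equals the non-constant function $2u_1/u_0$.

As functions of $3t$, the theta series $u_0$ and $u_1$ are holomorphic modular forms of weight $1/2$ for a congruence subgroup, say of index $n$ in $\mathrm{PSL}_2(\ZZ)$. On the corresponding modular curve $j$ has degree $n$. By the valence formula, $u$ has degree at most $n/24$ there. Hence $u$ is algebraic over $\CC(j)$, and
\[
[\CC(u,j):\CC(u)]\le\tfrac1{24}\,[\CC(u,j):\CC(j)].
\]
Being single-valued and algebraic, $u$ is a rational function of $\mu$, so $\CC(u,j)\subset\CC(\mu)$. Since $j(H_\mu)$ has degree $36$, the degree of $u(\mu)$ is at most $36/24$. It is therefore $1$. The formula extends from $\UU^\circ$ to $\UU$ by continuity.
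\end{proof}

\subsection{The Torelli theorems}

\begin{proof}[Proof of part $(iii)$ of the Main Theorem]
The hypotheses imply that $S'$ has $p_g=q=2$ and $K^2=6$. Its Albanese degree is the index of $\bigwedge^4H^1(S',\ZZ)$ in $H^4(S',\ZZ)$, so it equals $4$. Thus $S'\in\MM$ by \cite[Theorem 1.2]{DJZ23}.

The map $\varphi_1$ comes from an isomorphism of the Albanese surfaces, which respects the polarizations by \eqref{eq.2K}. Choose a marking of $S$ and transfer it to $S'$ by this isomorphism. By Proposition \ref{prop.all} the canonical models become $X(\tau,\mu)$ and $X(\tau,\mu')$, and $\varphi_1$ becomes the identity.

Then $\varphi_2$ is the identity on $N$, so it induces the identity on $W^\vee/W$. Lemma \ref{lem.invariance} gives $\pp(\tau,\mu)=\pp(\tau,\mu')$, and Proposition \ref{prop.line} gives $\mu=\mu'$. So the two marked surfaces are isomorphic. The isomorphism is unique by Proposition \ref{prop.all}.
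\end{proof}

\begin{proof}[Proof of part $(iv)$ of the Main Theorem]
If $K_S$ is ample, then $H^1(S,T_S)$ is the tangent space to $\UU^\circ$, by Proposition \ref{prop.smooth}. Locally, $\tau$ and $\pp$ are holomorphic functions of the periods of $N$ and $W$. By Proposition \ref{prop.line} the map $(\tau,\mu)\mapsto(\tau,\pp)$ is an immersion. This proves the first claim.

Now let $S=X(\tau,\mu)$ be very general, let $S'$ correspond to $(\tau',\mu')\in\UU$, and let $\varphi\colon H^2(S',\ZZ)\to H^2(S,\ZZ)$ be a Hodge isometry preserving the canonical class.

\smallskip
\emph{Step 1: $\varphi$ preserves the Albanese part.} Consider the rank $5$ Hodge structures $N_0=N\cap K_S^\perp$ and $W_0=W\cap r^\perp$. The closure of the image of $\pp$ contains all the points $[\Theta(\tau,0)]$, so this image is Zariski dense in $\PP^3$. Hence neither $N_0$ nor $W_0$ contains a non-zero Hodge class, and both are irreducible. They are not isomorphic over $\mathbb Q$, because $W_0$ varies with $\mu$ while $N_0$ does not.

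So $\varphi(N_0')$ equals $N_0$ or $W_0$. The discriminant of $N_0'$ is divisible by $3$ and that of $W_0$ is not. Therefore $\varphi(N')=N$, and then $\varphi(r)=\pm r$. By \eqref{eq.mod4}, $\varphi$ also preserves $\alpha^*H^2(A,\ZZ)=\{v\in N\mid v^2\equiv0 \bmod 4\}$.

Let $\widetilde\Gamma$ be the group of isometries of the fixed lattice $H^2(A_\tau,\ZZ)$ that fix $\ell$ and preserve the component $\HH_2$ of the period domain. We have shown that $\varphi$ gives an element $\rho\in\widetilde\Gamma$ and an isometry $h$ of $\Lambda$ preserving $\HH_2$, with
\[
\rho\tau'=\tau,\qquad h\,\pp(\tau',\mu')=\pp(\tau,\mu).
\]
They are \emph{compatible}, in the sense that they act in the same way on the group
\[
2(N^\vee/N)\cong2(W^\vee/W)\cong\Lambda/2\Lambda^\vee .
\]
The elements of $\widetilde\Gamma$ of determinant $1$ are those induced by $\Gamma_{1,3}$ acting on $H^1$, see \cite{Sh78}. So if $\det\rho=1$ we conclude by part $(iii)$.

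\smallskip
\emph{Step 2: the case $\det\rho=-1$ does not occur.} We have $\pp(\tau,\mu)\in h(\mathfrak l_{\rho^{-1}\tau})$. There are only countably many pairs $(\rho,h)$ and $S$ is very general, so this relation holds identically. Thus
\begin{equation}\label{eq.equivariant}
h(\mathfrak l_\tau)=\mathfrak l_{\rho\tau}\qquad\text{for all }\tau\in\HH_2 .
\end{equation}
The elements $\rho\in\widetilde\Gamma$ admitting a compatible $h$ that satisfies \eqref{eq.equivariant} form a subgroup. It contains all elements of determinant $1$, since these come from changes of marking. If it contains one of determinant $-1$, it is the whole of $\widetilde\Gamma$. It is therefore enough to find one $\rho$ outside this subgroup.

For diagonal $\tau$ we have $A_\tau=E_1\times E_2$ and
\[
H^2(A_\tau,\ZZ)=U\oplus\big(H^1(E_1,\ZZ)\otimes H^1(E_2,\ZZ)\big)=U\oplus(\ZZ^2\otimes\ZZ^2),\qquad\ell\in U .
\]
Let $\rho$ fix $U$ and exchange the two tensor factors. It lies in $\widetilde\Gamma$ and preserves the locus of diagonal matrices. Its fixed space on $2(N^\vee/N)\cong\mathbb F_2^2\otimes\mathbb F_2^2$ has dimension $3$.

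For diagonal $\tau$ the functions $\Theta_\sigma$ factor as products. So $\mathfrak l_\tau$ is a line $\{\mathrm{pt}\}\times\PP^1$ on the Segre quadric, and it moves with $\tau_{11}$. If $h=\pm\bigwedge^2g$ satisfies \eqref{eq.equivariant}, then $g$ preserves this quadric and each of its rulings.

The equation of the quadric is the square of an even theta constant. Its stabilizer is thus generated by $\Gamma(2)$, by $\mathrm{SL}_2(\ZZ)\times\mathrm{SL}_2(\ZZ)$ and by the exchange of the two factors. Of these, only the last exchanges the rulings. Hence $h$ acts on $\Lambda/2\Lambda^\vee=\mathbb F_2^2\otimes\mathbb F_2^2$ as $g_1\otimes g_2$, with $g_i\in\mathrm{SL}_2(\mathbb F_2)$. The fixed space of such an element has dimension $0$, $2$ or $4$. So $h$ is not compatible with $\rho$.
\end{proof}

\section{Open problems}\label{sec.open}

\begin{itemize}
\item[$\boldsymbol{(1)}$] Part $(iii)$ of the Main Theorem holds for every surface, but it uses $H^1$ as well as $H^2$. With $H^2$ alone we have treated only the very general surface. Is every $S\in\MM$ determined by $H^2(S,\ZZ)$, with its intersection form and canonical class?
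\item[$\boldsymbol{(2)}$] By Proposition \ref{prop.line}, the map $\pp$ extends to all of $\HH_2\times\PP^1$. How is $(\HH_2\times\PP^1)/\Gamma_{1,3}$ related to the closure of $\MM$ in the moduli space of stable surfaces?
\end{itemize}

\end{document}
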